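\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\db}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Optimal growth conditions for unique Teichm\"uller geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C75; Secondary 30F60, 30C62}
\keywords{Unique extremality, Teichm\"uller mappings, geodesics, quadratic differentials, Hardy inequalities}

\begin{abstract}
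We find the optimal growth conditions on a holomorphic quadratic differential $\varphi$ which guarantee that its Teichm\"uller mappings are uniquely extremal, and hence give unique geodesics in Teichm\"uller space. On the unit disc it is shown that the divergence of $\int^1 (1-r)^{-2}m(r,\varphi)^{-1}dr$ is sufficient, where $m(r,\varphi)$ is the mean of $|\varphi|$ on the circle of radius $r$. This gives the sharp form of a theorem of Hayman and Reich. On an arbitrary hyperbolic Riemann surface it is shown that the divergence of $\int^\infty t\,(A(t)\log t)^{-1}dt$ is sufficient, where $A(t)$ is the $|\varphi|$-area of the hyperbolic ball of radius $t$. In particular, quadratic area growth always implies unique extremality. In both settings every nondecreasing majorant for which the integral converges admits a counterexample. For doubling differentials on the disc we also obtain a necessary and sufficient condition.
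\end{abstract}

\maketitle

\section{Introduction}
In \cite{Te} Teichm\"uller proved that a quasiconformal mapping of a compact Riemann surface with Beltrami coefficient $k\bar\varphi/|\varphi|$, where $\varphi$ is a holomorphic quadratic differential, is the only mapping of least dilatation in its homotopy class. Strebel \cite{St2} extended this to arbitrary Riemann surfaces, provided that $\varphi$ is integrable. Without integrability the mapping need not be extremal, and it can be extremal without being uniquely so, see \cite{St1}. The last phenomenon is visible in the geometry of infinite-dimensional Teichm\"uller spaces. Indeed, an extremal Teichm\"uller mapping defines a geodesic segment, and this segment is the only one between its endpoints precisely when the mapping is uniquely extremal \cite{EKK,Li}.

Reich \cite{Re} gave a criterion for unique extremality in terms of sequences of integrable differentials, and Bo\v{z}in, Lakic, Markovi\'c and Mateljevi\'c \cite{BLMM} showed that a condition of this kind is also necessary. Such sequences are hard to construct, and it is an old problem to decide how far the integrability of $\varphi$ can be replaced by a bound on its growth. On the unit disc $\D$ growth is measured by
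\[
m(r,\varphi)=\frac1{2\pi}\int_0^{2\pi}|\varphi(re^{i\theta})|\,d\theta .
\]
Following work of Sethares \cite{Se}, Hayman and Reich \cite{HR} proved unique extremality for $m(r,\varphi)=O(1/(1-r))$; see also \cite{Hu}. Lai and Wu \cite{LW} took up the question of the best possible growth conditions, both for extremality and for unique extremality. For extremality much weaker conditions are known to suffice \cite{Y1,Y2}. For unique extremality the optimal condition has, to our knowledge, remained unknown. On other surfaces individual cases are already difficult. Markovi\'c \cite{Ma} confirmed the long-standing conjecture that affine maps of the plane punctured at the integer lattice are uniquely extremal, and Luo and Markovi\'c \cite{LM} recently extended this to complements of well distributed sets.

The purpose of this paper is to solve the growth problem, both for the disc and for the class of all hyperbolic Riemann surfaces. We prove in Section 6 that a Teichm\"uller mapping of the disc is uniquely extremal whenever
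\begin{equation}\label{eq:disc}
\int_{1/2}^1\frac{dr}{(1-r)^2\,m(r,\varphi)}=\infty .
\end{equation}
Conversely, for every positive nondecreasing function $M$ for which the corresponding integral converges, there is a $\varphi$ with $m(r,\varphi)\leq M(r)$ whose Teichm\"uller mappings are extremal but not uniquely extremal. For example, the bound $m(r,\varphi)=O\big((1-r)^{-1}\log^p\frac1{1-r}\big)$ forces unique extremality if, and only if, $p\leq1$.

In Section 7 we consider an arbitrary hyperbolic Riemann surface, and write $A(t)$ for the $|\varphi|$-area of the hyperbolic ball of radius $t$ about a base point. It will be shown that unique extremality holds whenever
\begin{equation}\label{eq:surface}
\int_2^\infty\frac{t\,dt}{A(t)\log t}=\infty ,
\end{equation}
and that this test is optimal in the same sense. No assumption is made on the topology of the surface, on its injectivity radius, or on the zeros of $\varphi$. Thus Teichm\"uller's uniqueness theorem remains true whenever $A(t)=O(t^2)$. The theorems of Strebel, of Hayman and Reich, and of Markovi\'c and Luo--Markovi\'c mentioned above are all special cases of this statement. In the last section we show that a doubling differential on the disc is uniquely extremal exactly when an associated Dirichlet form is recurrent.

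Instead of constructing Reich's sequences, we use the Equivalence Theorem of \cite{BLMM} to turn a failure of uniqueness into a bounded vector field, and we show that this field vanishes. The main point is that the hyperbolic norm of every holomorphic quadratic differential yields a Hardy inequality with a logarithmic loss. The cut-off functions are modelled on the classical tests for parabolicity, for which we refer to \cite{Gr}.

We start by fixing notation and stating the results that will be quoted.

\section{Teichm\"uller mappings}
Let $X$ be a hyperbolic Riemann surface with its complete metric $\rho|dz|$ of curvature $-1$. The distance $d$, the balls $B(p,t)$, the area form $d\omega$, the gradient $\nabla$ and the Laplacian $\Delta$ refer to this metric. We write $Q(X)$ for the space of integrable holomorphic quadratic differentials on $X$. The letter $C$ denotes a positive constant that may change from line to line, and $a\asymp b$ means that $C^{-1}b\leq a\leq Cb$.

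Two Beltrami coefficients on $X$ are \emph{equivalent} if the corresponding quasiconformal mappings are, after composing one of them with a conformal map, homotopic relative to the ideal boundary. The classes $[\mu]$ form the Teichm\"uller space $T(X)$, which carries Teichm\"uller's metric. A coefficient is \emph{extremal} if it has least sup-norm in its class, and \emph{uniquely extremal} if all other members of its class have larger sup-norm. We refer to \cite{GL} for this material.

Throughout, $\varphi\not\equiv0$ is a holomorphic quadratic differential on $X$, not necessarily integrable. We put
\[
\mu_\varphi=\bar\varphi/|\varphi|,\qquad w=|\varphi|^{1/2}/\rho,\qquad d\sigma=|\varphi|\,dx\,dy=w^2\,d\omega ,
\]
and $A(t)=\sigma(B(o,t))$, where $o\in X$ is a base point. A \emph{Teichm\"uller mapping} of $\varphi$ is a quasiconformal mapping with coefficient $k\mu_\varphi$, where $0<k<1$.

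\begin{definition}
A \emph{variation} of $\varphi$ is a measurable Beltrami differential $\nu$ such that $\|\mu_\varphi-\nu\|_\infty\leq1$ and $\int_X\nu\psi=0$ for all $\psi\in Q(X)$.
\end{definition}

We need three known facts. The first is the theorem of Hamilton, Krushkal, Reich and Strebel, see \cite{GL}. The second is the Equivalence Theorem of \cite{BLMM}. The third is due to Earle, Kra and Krushkal \cite{EKK}, see also \cite{Li}.

\begin{theorem}\label{thm:known}
For each $0<k<1$ the following assertions hold.
\begin{enumerate}[(i)]
\item $k\mu_\varphi$ is extremal if and only if no variation satisfies $\|\mu_\varphi-\nu\|_\infty<1$.
\item $k\mu_\varphi$ is uniquely extremal if and only if $\nu=0$ is the only variation.
\item If $k\mu_\varphi$ is extremal, then $\{[t\mu_\varphi]\colon 0\leq t\leq k\}$ is a geodesic segment in $T(X)$. It is the only one connecting its endpoints if and only if $k\mu_\varphi$ is uniquely extremal.
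\end{enumerate}
\end{theorem}

As the conditions in (i) and (ii) do not involve $k$, we will simply call $\varphi$ \emph{extremal} or \emph{uniquely extremal}. Both properties are unchanged if $\varphi$ is multiplied by a positive constant.

For $\psi=h\varphi\in Q(X)$ define
\[
\delta(\psi)=\int_X|\psi|-\re\int_X\mu_\varphi\psi=\int_X(|h|-\re h)\,d\sigma .
\]
The next lemma is a form of the necessity of Reich's condition \cite{BLMM}.

\begin{lemma}\label{lem:HB}
If there exist a set $E\subseteq X$ of positive area and a constant $C$ such that $\int_E|\psi|\leq C\delta(\psi)$ for all $\psi\in Q(X)$, then $\varphi$ is not uniquely extremal.
\end{lemma}
\begin{proof}
We may assume that $C\geq2$. The hypothesis says that
\[
\re\int_X\mu_\varphi\psi\leq\int_X(1-\mathbf 1_E/C)\,|\psi|\quad\mbox{for all }\psi\in Q(X).
\]
By the Hahn--Banach theorem there is a Beltrami differential $\mu$ with $|\mu|\leq1-\mathbf 1_E/C$ that defines the same functional on $Q(X)$ as $\mu_\varphi$. Then $\mu_\varphi-\mu$ is a nonzero variation.
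\end{proof}

\section{Variations and vector fields}
The following lemma is classical, compare \cite{Ah}. We include the proof to fix the constant.

\begin{lemma}\label{lem:field}
For each variation $\nu$ there exists a continuous vector field $V\,\partial/\partial z$ on $X$ of class $W^{1,2}_{\mathrm{loc}}$ such that $\db V=\nu$ and $\rho|V|\leq8$.
\end{lemma}
\begin{proof}
Lift $\nu$ to the universal cover $\D$. The Poincar\'e series of an integrable holomorphic differential on $\D$ belongs to $Q(X)$, so the lift annihilates $Q(\D)$. For any bounded $\nu$ annihilating $Q(\D)$, the Cauchy transform
\[
V_\nu(z)=-\frac1\pi\int_\D\frac{\nu(\zeta)}{\zeta-z}\,d\xi\,d\eta\qquad(\zeta=\xi+i\eta)
\]
is continuous on $\C$, lies in $W^{1,2}_{\mathrm{loc}}$, vanishes for $|z|\geq1$, and satisfies $\db V_\nu=\nu$ in $\D$. If $\gamma$ is an automorphism of $\D$, then $\gamma^*V_\nu-V_{\gamma^*\nu}$ is holomorphic in $\D$ with zero boundary values, and hence vanishes. Thus $V_\nu$ descends to $X$. As $\|\nu\|_\infty\leq2$, we also get $(\rho|V_\nu|)(\gamma(0))=2|V_{\gamma^*\nu}(0)|\leq8$.
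\end{proof}

Given a variation $\nu$, we write $v=\rho|V|/8$, so that $0\leq v\leq1$. A \emph{test function} is a compactly supported Lipschitz function $\chi\colon X\to[0,1]$. In a local coordinate $|\db\chi|=\frac12\rho|\nabla\chi|$. As $\varphi$ is holomorphic, integration by parts gives
\begin{equation}\label{eq:parts}
\Big|\int_X\chi\nu\varphi\Big|=\Big|\int_X\varphi V\,\db\chi\Big|\leq4\int_Xv\,|\nabla\chi|\,d\sigma .
\end{equation}
A first consequence will be needed for our examples. For the disc it is contained in \cite{Y2}.

\begin{lemma}\label{lem:extremal}
If $A(t)$ grows at most polynomially, then $\varphi$ is extremal.
\end{lemma}
\begin{proof}
Otherwise some variation satisfies $\|\mu_\varphi-\nu\|_\infty=1-\epsilon<1$, and then $\re(\nu\varphi)\geq\epsilon|\varphi|$. Taking $\chi=\min\{1,(t+1-d(o,\cdot))_+\}$ in \eqref{eq:parts} yields $\epsilon A(t)\leq4(A(t+1)-A(t))$ for all $t>0$. So $A$ grows exponentially.
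\end{proof}

\begin{lemma}\label{lem:kato}
If $W$ is a continuous, compactly supported vector field of class $W^{1,2}$ on $X$, then $g=|W|\,|\varphi|^{1/2}$ belongs to $W^{1,2}$ and
\[
\int_X|\nabla g|^2\,d\omega\leq4\int_X|\db W|^2\,d\sigma .
\]
\end{lemma}
\begin{proof}
Away from the zeros of $\varphi$, the product $f=W\sqrt\varphi$ is a function defined up to sign, with $|f|=g$ and $\db f=\sqrt\varphi\,\db W$. At a zero of order $n\geq1$ the derivative of $\sqrt\varphi$ is $O(|z|^{n/2-1})$, which is square integrable. In particular, $g\in W^{1,2}$.

Suppose first that $W$ is smooth. The form $f\,d\bar f$ is single-valued and bounded near the zeros of $\varphi$, and its exterior derivative is $(|\partial f|^2-|\db f|^2)\,dz\wedge d\bar z$. Stokes' theorem, applied outside small discs around the zeros, gives
\[
\int_X|\partial f|^2\,dx\,dy=\int_X|\db f|^2\,dx\,dy .
\]
The same identity follows for general $W$ by approximating it uniformly and in $W^{1,2}$. Finally, $g_x^2+g_y^2\leq|f_x|^2+|f_y|^2=2|\partial f|^2+2|\db f|^2$, and the Dirichlet integral is conformally invariant.
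\end{proof}

\begin{lemma}\label{lem:key}
If $\nu$ is a variation, $\chi$ is a test function, and $s=\chi v$, then
\[
\int_X|\nabla(sw)|^2\,d\omega\leq2\int_X\big(s|\nabla\chi|+|\nabla\chi|^2\big)\,d\sigma .
\]
\end{lemma}
\begin{proof}
Expanding $|\mu_\varphi-\nu|^2\leq1$ gives $|\nu|^2|\varphi|\leq2\re(\nu\varphi)$. So, \eqref{eq:parts} applied to $\chi^2$ shows that
\[
\int_X\chi^2|\nu|^2\,d\sigma\leq16\int_Xs|\nabla\chi|\,d\sigma .
\]
For $W=\chi V/8$ we have $|W||\varphi|^{1/2}=sw$ and $|\db W|\leq\frac18\chi|\nu|+\frac12|\nabla\chi|$. Hence $4|\db W|^2\leq\frac18\chi^2|\nu|^2+2|\nabla\chi|^2$, and Lemma \ref{lem:kato} completes the proof.
\end{proof}

\section{Two criteria for unique extremality}
To use Lemma \ref{lem:key} we must bound its left-hand side from below. This is immediate if the bottom of the spectrum,
\[
\lambda_0(X)=\inf\Big\{\int_X|\nabla g|^2d\omega\colon g\in C_c^\infty(X),\ \int_Xg^2d\omega=1\Big\},
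\]
is positive. Recall that $\lambda_0(\D)=1/4$.

\begin{definition}
We call $\varphi$ \emph{recurrent} if there exist test functions $\chi_n$ such that $\chi_n\to1$ locally uniformly and $\int_X|\nabla\chi_n|^2\,d\sigma\to0$.
\end{definition}

\begin{theorem}\label{thm:rec}
If $\lambda_0(X)>0$ and $\varphi$ is recurrent, then $\varphi$ is uniquely extremal.
\end{theorem}
\begin{proof}
Let $\nu$ be a variation and write $\lambda=\lambda_0(X)$. For each test function $\chi$, Lemma \ref{lem:key} gives
\[
\lambda\int_Xs^2\,d\sigma\leq\int_X|\nabla(sw)|^2\,d\omega\leq\frac\lambda2\int_Xs^2\,d\sigma+\Big(2+\frac2\lambda\Big)\int_X|\nabla\chi|^2\,d\sigma .
\]
Taking $\chi=\chi_n$ and using Fatou's lemma we find that $\int_Xv^2\,d\sigma=0$. Thus $V=0$, and hence $\nu=0$.
\end{proof}

On a general surface there is no spectral gap, but $\varphi$ itself provides a substitute. Put $\ell(s)=\log(4e/s)$ for $0<s\leq1$. The expressions $s^2/\ell(s)$ and $s^2\ell(s)$ are understood to be $0$ at $s=0$. The proof of the next lemma combines the usual derivation of Hardy inequalities from positive superharmonic functions with Maz'ya's truncation method \cite{Mz}.

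\begin{lemma}\label{lem:hardy}
If $s\colon X\to[0,1]$ is continuous with compact support and $sw\in W^{1,2}$, then
\[
\int_X\frac{s^2}{\ell(s)}\,d\sigma\leq16\int_X|\nabla(sw)|^2\,d\omega .
\]
\end{lemma}
\begin{proof}
Write $g=sw$, fix $\tau>0$, and let $u=\min\{(g-\tau)_+,\tau\}$. The support of $u$ is a compact subset of $\{w\geq\tau\}$. In a neighbourhood of this support the function $P=\log(ew/\tau)$ is smooth and positive. As $\log|\varphi|$ is harmonic there and the curvature is $-1$, we have $\Delta P=-1$. Therefore
\[
\int_X\frac{u^2}P\,d\omega=\int_X\nabla P\cdot\nabla\Big(\frac{u^2}P\Big)d\omega
=\int_X\Big(|\nabla u|^2-\Big|\nabla u-\frac uP\nabla P\Big|^2\Big)d\omega\leq\int_X|\nabla u|^2\,d\omega .
\]
On the set $\{2\tau<g\leq4\tau\}$ we have $u=\tau\geq g/4$ and $P\leq\log(4ew/g)=\ell(s)$. It follows that
\[
\int_{\{2\tau<g\leq4\tau\}}\frac{s^2}{\ell(s)}\,d\sigma\leq16\int_{\{\tau<g<2\tau\}}|\nabla g|^2\,d\omega .
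\]
Now sum over $\tau=2^j$, $j\in\Z$.
\end{proof}

\begin{theorem}\label{thm:log}
Let $X$ be any hyperbolic Riemann surface. If there exist $1$-Lipschitz test functions $\chi_n$ such that $\chi_n\to1$ locally uniformly and
\[
\int_X|\nabla\chi_n|^2\,\ell(|\nabla\chi_n|)\,d\sigma\to0,
\]
then $\varphi$ is uniquely extremal.
\end{theorem}
\begin{proof}
For $s,y\in[0,1]$ we have
\begin{equation}\label{eq:young}
sy\leq\frac{s^2}{64\,\ell(s)}+64\,y^2\ell(y).
\end{equation}
This is clear if $s\leq y$ or if $y\leq s/(64\ell(s))$. In the remaining case $0<y<s<64y\ell(s)\leq64y\ell(y)$, and \eqref{eq:young} holds as well.

Let $\nu$ be a variation and $s=\chi_nv$. Combining Lemmas \ref{lem:key} and \ref{lem:hardy} with \eqref{eq:young} gives
\[
\frac1{32}\int_X\frac{s^2}{\ell(s)}\,d\sigma\leq130\int_X|\nabla\chi_n|^2\,\ell(|\nabla\chi_n|)\,d\sigma .
\]
By Fatou's lemma $v=0$, and hence $\nu=0$.
\end{proof}

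\section{Almost positive holomorphic functions}
To disprove unique extremality by means of Lemma \ref{lem:HB}, we need to know that a holomorphic function $h$ is nearly constant when $|h|-\re h$ is small. The estimates in this section rest on the inequality
\begin{equation}\label{eq:im}
(\im h)^2\leq2|h|\,(|h|-\re h).
\end{equation}

\begin{lemma}\label{lem:harnack}
Let $U$ be a connected open subset of $\C$, or of $\C/2\pi i\Z$, and let $K\subseteq U$ be compact. There is a constant $C$ with the following property. If $h$ is holomorphic on $U$, $D=\int_U(|h|-\re h)\,dx\,dy$ is finite, and $a,b$ lie in the convex hull of $h(K)$, then
\[
|a-b|\leq C\big(\sqrt{|a|D}+D\big)\quad\mbox{and}\quad\big|\sqrt{|a|}-\sqrt{|b|}\big|\leq C\sqrt D .
\]
\end{lemma}
\begin{proof}
For arbitrary complex numbers $a$ and $b$, the first inequality implies the second with another constant. Indeed, if $|a|\geq D$ we divide it by $\sqrt{|a|}+\sqrt{|b|}$, and if $|a|<D$ we use that $(\sqrt{|a|}-\sqrt{|b|})^2\leq|a-b|$.

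Consider a closed disc in $U$ with centre $p$ and radius $2r$. By the mean value property the integral of $|h|$ over this disc is at most $4\pi r^2|h(p)|+D$. By \eqref{eq:im} and the Cauchy--Schwarz inequality, the integral of $|\im h|$ is at most $C(\sqrt{|h(p)|D}+D)$. The interior gradient estimate for the harmonic function $\im h$ now gives
\begin{equation}\label{eq:local}
|h(z)-h(p)|\leq C\big(\sqrt{|h(p)|D}+D\big)\quad\mbox{for }|z-p|\leq r.
\end{equation}

Cover $K$ by finitely many of these smaller discs, with connected union. By \eqref{eq:local} and the first paragraph, the oscillation of $\sqrt{|h|}$ on the union is at most $C\sqrt D$. So, if $a_0\in h(K)$, then adding the estimates \eqref{eq:local} shows that the convex hull of $h(K)$ has diameter at most $C(\sqrt{|a_0|D}+D)$. By the first paragraph again, $\sqrt{|a_0|}\leq\sqrt{|a|}+C\sqrt D$, and the lemma follows.
\end{proof}

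At a pole one gains a logarithm. Related estimates near a puncture play a role in \cite{Ma}.

\begin{lemma}\label{lem:residue}
Let $h(z)=\alpha/z+c_0+c_1z+\cdots$ be holomorphic on $U=\{0<|z|<1/2\}$, and suppose that $D=\int_U(|h|-\re h)\,dx\,dy$ is finite. Then for each $n\geq3$,
\[
|\alpha|\leq C\Big(\sqrt{\frac{|c_0|D}{\log n}}+\sqrt n\,D\Big),
\]
where $C$ is an absolute constant.
\end{lemma}
\begin{proof}
As $c_0$ is the mean of $h$ on $|z|=1/4$, Lemma \ref{lem:harnack} and Cauchy's estimate give $|c_1|\leq C(\sqrt{|c_0|D}+D)$. Let $q(r)$ be the mean of $|h|-\re h$ on $|z|=r$. The mean of $|h|$ on this circle is $\re c_0+q(r)$, and $(\alpha/r-\bar c_1r)/(2i)$ is a Fourier coefficient of $\im h$. It follows from \eqref{eq:im} that
\[
\frac{|\alpha|}r\leq|c_1|r+C\big(\sqrt{|c_0|q(r)}+q(r)\big).
\]
Integrate over $1/(2\sqrt n)\leq r\leq1/2$. Using $\int_0^{1/2}q(r)\,r\,dr=D/(2\pi)$ and the Cauchy--Schwarz inequality, we obtain
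\[
\tfrac12|\alpha|\log n\leq|c_1|+C\big(\sqrt{|c_0|D\log n}+\sqrt n\,D\big),
\]
which proves the lemma.
\end{proof}

\section{The optimal condition on the disc}
We now show that \eqref{eq:disc} implies recurrence.

\begin{theorem}\label{thm:disc}
If $\varphi\not\equiv0$ is holomorphic on $\D$ and satisfies \eqref{eq:disc}, then $\varphi$ is uniquely extremal. Consequently, $[0]$ and $[k\mu_\varphi]$ are connected by a unique geodesic segment in the universal Teichm\"uller space for each $0<k<1$.
\end{theorem}
\begin{proof}
Write $f(r)=(1-r)^2m(r,\varphi)$. For $n\geq2$ put $r_0=1-1/n$, and choose $r_1<1$ such that $\int_{r_0}^{r_1}dr/f(r)=n$. Let $\chi_n$ be the radial test function which equals $1$ for $r\leq r_0$, vanishes for $r\geq r_1$, and has derivative $-1/(nf(r))$ in between. As $1/\rho\leq1-r$,
\[
\int_\D|\nabla\chi_n|^2\,d\sigma\leq2\pi\int_{r_0}^{r_1}\chi_n'(r)^2f(r)\,dr=\frac{2\pi}n .
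\]
So $\varphi$ is recurrent, and Theorems \ref{thm:rec} and \ref{thm:known} apply.
\end{proof}

The converse requires no regularity of the majorant beyond monotonicity. The examples are affine stretches of horn-shaped regions, a type of example familiar from the work of Reich and Strebel \cite{RS}.

\begin{theorem}\label{thm:discsharp}
If $M\colon[0,1)\to(0,\infty)$ is nondecreasing and
\[
\int_0^1\frac{dr}{(1-r)^2M(r)}<\infty ,
\]
then there exists a holomorphic $\varphi$ on $\D$, with $m(r,\varphi)\leq M(r)$ for all $r$, which is extremal but not uniquely extremal.
\end{theorem}
\begin{proof}
Put $a(t)=e^{-t}M(1-e^{-t})$ for $t\geq0$, so that $\int_0^\infty dt/a(t)<\infty$. Define an even function $b$ on $\R$ by
\[
\frac1{b(t)}=\int_\R e^{-|t-\tau|/2}\Big(\frac1{a(|\tau|)}+\frac1{1+\tau^2}\Big)d\tau .
\]
Then $\log b$ is $\frac12$-Lipschitz, $\sum_{n\in\Z}1/b(n)<\infty$, and $b(t)\leq C(1+t^2)$. As $M$ is nondecreasing, $a(\tau)\leq e\,a(t)$ for $0\leq t-1\leq\tau\leq t$, and $a\geq M(0)/e$ on $[0,1]$. Hence $b(t)\leq Ca(t)$ for all $t\geq0$.

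The map $\zeta=\xi+i\eta=\log\frac{1+z}{1-z}$ sends $\D$ onto the strip $|\eta|<\pi/2$. Let
\[
H(\zeta)=\frac1{\sqrt\pi}\int_\R e^{-(\zeta-\tau)^2}\log b(\tau)\,d\tau\quad\mbox{and}\quad\varphi=e^{H(\zeta)}d\zeta^2 .
\]
The kernel has integral $1$ and $\log b$ is Lipschitz, so $H(\zeta)-\log b(\xi)$ is bounded on the strip. Thus $|e^{H(\zeta)}|\asymp b(\xi)$.

Let $|z|=r$ and $T=\log\frac1{1-r}$. If $\re z\geq0$, then $|\xi-T|\leq\log\frac{2|1-z|}{1-r}$, and therefore
\[
|\varphi(z)|=\frac{4|e^{H(\zeta)}|}{|1-z^2|^2}\leq\frac{C\,b(T)}{(1-r)^{1/2}\,|1-z|^{3/2}} .
\]
As $b$ is even, the symmetric estimate holds for $\re z\leq0$. Integrating over the circle gives
\[
m(r,\varphi)\leq\frac{C\,b(T)}{1-r}\leq CM(r).
\]
After scaling $\varphi$ we have $m(r,\varphi)\leq M(r)$. With base point $0$ the same estimate gives $A(t)\leq C\int_0^tb(T)\,dT=O(t^3)$, so $\varphi$ is extremal by Lemma \ref{lem:extremal}.

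Now let $\psi=h\varphi\in Q(\D)$, regard $h$ as a holomorphic function on the strip, and write $\delta=\delta(\psi)$. For $n\geq0$ let $a_n=h(n)$, and let $D_n$ be the integral of $|h|-\re h$ over the disc $|\zeta-n|<3/2$. These discs have bounded overlap, so $\sum_nb(n)D_n\leq C\delta$. By the mean value property $\sum_nb(n)|a_n|\leq C\int_\D|\psi|$, and hence $a_n\to0$. Put $N=\max_n|a_n|$. From Lemma \ref{lem:harnack} and the Cauchy--Schwarz inequality we get
\[
N\leq\sum_{n\geq0}|a_n-a_{n+1}|\leq C\sum_{n\geq0}\big(\sqrt{ND_n}+D_n\big)\leq C\big(\sqrt{N\delta}+\delta\big).
\]
Thus $N\leq C\delta$. By Lemma \ref{lem:harnack} again, $|h|\leq C\delta$ on $E=\{|\zeta|\leq1\}$. As the constants do not depend on $\psi$, Lemma \ref{lem:HB} shows that $\varphi$ is not uniquely extremal.
\end{proof}

\begin{remark}
Write $T=\log\frac1{1-r}$. By the last two theorems, the condition $(1-r)m(r,\varphi)=O(T\log T)$ implies unique extremality, whereas $(1-r)m(r,\varphi)=O(T\log^2T)$ does not. In particular, it is not enough to assume that $(1-r)m(r,\varphi)=o(T^p)$ for every $p>1$.
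\end{remark}

\section{The optimal condition on arbitrary surfaces}
On a general surface we use Theorem \ref{thm:log} instead of Theorem \ref{thm:rec}.

\begin{theorem}\label{thm:surface}
Let $\varphi\not\equiv0$ be a holomorphic quadratic differential on a hyperbolic Riemann surface $X$.
\begin{enumerate}[(i)]
\item If \eqref{eq:surface} holds, then $\varphi$ is uniquely extremal. Consequently, $[0]$ and $[k\mu_\varphi]$ are connected by a unique geodesic segment in $T(X)$ for each $0<k<1$.
\item If $\int_2^\infty t\,dt/A(t)=\infty$, then $\varphi$ is recurrent, and hence uniquely extremal provided that $\lambda_0(X)>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) As $A$ is nondecreasing, \eqref{eq:surface} implies that the numbers
\[
b_j=\min\Big\{1,\frac{4^j}{jA(2^{j+1})}\Big\}\qquad(j\geq1)
\]
have a divergent sum. This remains true if we replace $b_j$ by $0$ whenever $b_j<j^{-2}$, and we do so. Given $n\geq1$, choose $n'$ such that $S=\sum_{j=n}^{n'}b_j\geq n$. Let $\chi_n$ be the function of $d(o,\cdot)$ which equals $1$ on $[0,2^n]$, decreases linearly by $b_j/S$ on $[2^j,2^{j+1}]$ for $n\leq j\leq n'$, and vanishes afterwards. On the $j$-th of these intervals its slope has modulus $y_j=b_j/(2^jS)\leq1$. If $b_j\neq0$, then $\ell(y_j)\leq Cj(1+\log S)$ and $A(2^{j+1})\leq4^j/(jb_j)$. Thus
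\[
\int_X|\nabla\chi_n|^2\ell(|\nabla\chi_n|)\,d\sigma\leq\sum_{j=n}^{n'}A(2^{j+1})\,y_j^2\,\ell(y_j)\leq C\,\frac{1+\log S}S ,
\]
which tends to $0$ as $n\to\infty$. Now apply Theorems \ref{thm:log} and \ref{thm:known}.

(ii) The same construction with $b_j=\min\{1,4^j/A(2^{j+1})\}$ gives $\int_X|\nabla\chi_n|^2d\sigma\leq1/S$.
\end{proof}

\begin{remark}
Suppose that $X=\C\setminus E$, where $E$ is closed and meets every disc of some fixed radius. Comparison with a twice punctured plane shows that $\rho$ is bounded below. So $A(t)=O(t^2)$ for $\varphi=dz^2$, and we recover the unique extremality of affine maps proved in \cite{Ma,LM}.
\end{remark}

A single surface suffices to show that the test \eqref{eq:surface} cannot be improved. Let
\[
Y=(\C/2\pi i\Z)\setminus\{p_n\colon n\in\Z\},\quad\mbox{where }p_n=n+\pi i,
\]
with coordinate $z=x+iy$ and base point $0$. The exponential map identifies $Y$ with a plane domain.

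\begin{theorem}\label{thm:surfacesharp}
If $F\colon[2,\infty)\to(0,\infty)$ is nondecreasing and
\[
\int_2^\infty\frac{t\,dt}{F(t)\log t}<\infty ,
\]
then there exists a holomorphic quadratic differential on $Y$, with $A(t)\leq F(t)$ for all $t\geq2$, which is extremal but not uniquely extremal.
\end{theorem}
\begin{proof}
We first regularize $F$. The numbers $\beta_j=4^j/F(2^j)$ satisfy $\sum_{j\geq1}\beta_j/j<\infty$. For $k\geq1$ put
\[
\gamma_k=\sum_{j\geq1}2^{-|k-j|}(\beta_j+1/j).
\]
Then $\frac12\leq\gamma_{k+1}/\gamma_k\leq2$, and $\sum_k\gamma_k/k<\infty$ because $\sum_k2^{-|k-j|}/k\leq C/j$. Let $L_k$ be the largest integer power of $e$ not exceeding $2^k/\gamma_k$. We have
\begin{equation}\label{eq:L}
L_k/L_{k-1}=e^{d_k}\mbox{ with }d_k\in\{0,1,2\},\quad\mbox{and}\quad 2^kL_k\leq\min\{F(2^k),k4^k\}.
\end{equation}
Define $L(x)=L_1$ for $x<4$, and $L(x)=L_k$ for $2^k\leq x<2^{k+1}$ with $k\geq2$. Then
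\begin{equation}\label{eq:sum}
\sum_{n\geq2}\frac1{L(n)\log n}\leq C\sum_{k\geq1}\frac{\gamma_k}k<\infty .
\end{equation}
As $L$ is nondecreasing, this implies that $n/\log n\leq CL(n)$ for $n\geq2$. Call an integer $n\geq0$ \emph{exceptional} if $n\leq1$ or if $2^k-2\leq n\leq2^k$ for some $k\geq2$, and \emph{ordinary} otherwise. It follows that
\begin{equation}\label{eq:exc}
\sqrt n\leq CL(n)\mbox{ for all }n\geq0,\quad\mbox{and}\quad\sum_{n\ \mathrm{exceptional}}\frac1{L(n)}<\infty .
\end{equation}

Now let $\varphi=G(z)\,dz^2$, where
\[
G(z)=\prod_{k\geq2}\frac{1+e^{d_k}e^{z-2^k}}{1+e^{z-2^k}} .
\]
The product defines a meromorphic function on the cylinder. Its zeros and poles are simple and lie at points $p_n$ with $n$ exceptional. Outside the discs of radius $1/8$ about these points, the logarithm of the modulus of the $k$-th factor is within $Ce^{-|x-2^k|}$ of $0$ if $x<2^k$, and within the same amount of $d_k$ if $x\geq2^k$. Hence $|G|\asymp L(x)$ outside these discs. Inside them $|G|\leq CL(x)/|z-p_n|$ by the maximum principle.

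The density $\rho$ of $Y$ is invariant under $z\mapsto z+1$ and tends to infinity at the punctures, so it is bounded below. Thus $B(0,t)\subseteq\{|x|\leq Ct\}$, and $A(t)\leq CtL(Ct)$ for $t\geq2$. By \eqref{eq:L} we get $A(t)\leq C\min\{F(t),t^2\log t\}$. So $\varphi$ is extremal by Lemma \ref{lem:extremal}, and after scaling $\varphi$ we have $A(t)\leq F(t)$.

Let $\psi=h\varphi\in Q(Y)$ and write $\delta=\delta(\psi)$. The function $h$ is holomorphic on $Y$, and has at most a simple pole at $p_n$ if $n$ is ordinary. For $n\geq0$ put
\[
U_n=\{|x-n|<3/4\}\setminus\{|z-p_n|\leq1/8\}.
\]
Let $K_n\subseteq U_n$ be the union of the two circles $x=n\pm\frac12$, the circle $|z-p_n|=\frac14$, and the disc $|z-n|\leq\frac14$. Let $D_n$ be the integral of $|h|-\re h$ over $U_n$ if $n$ is exceptional, and over $Y\cap\{|x-n|<3/4\}$ if $n$ is ordinary. On these sets $|G|\asymp L(n)$, and hence
\begin{equation}\label{eq:D}
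\sum_{n\geq0}L(n)D_n\leq C\delta .
\end{equation}

Let $a_n$ be the mean of $h$ over the circle $x=n+\frac12$. As $|a_n|\leq C\int_{U_n}|\psi|$, we have $a_n\to0$. Put $N=\max_{n\geq0}|a_n|$. Both $a_n$ and $a_{n-1}$ lie in the convex hull of $h(K_n)$, so Lemma \ref{lem:harnack} gives
\[
|a_n-a_{n-1}|\leq C\big(\sqrt{ND_n}+D_n\big)\quad\mbox{for all }n\geq1 .
\]
For ordinary $n$ we can do better. By the residue theorem $a_n-a_{n-1}$ is the residue of $h$ at $p_n$. The constant Laurent coefficient $c_0$ of $h$ at $p_n$ also lies in the convex hull of $h(K_n)$, so that $|c_0|\leq C(N+D_n)$. Lemma \ref{lem:residue} now yields
\[
|a_n-a_{n-1}|\leq C\Big(\sqrt{\frac{ND_n}{\log n}}+\sqrt n\,D_n\Big).
\]
We use the first estimate for exceptional $n$ and the second for ordinary $n$. By \eqref{eq:sum}, \eqref{eq:exc}, \eqref{eq:D} and the Cauchy--Schwarz inequality,
\[
N\leq\sum_{n\geq1}|a_n-a_{n-1}|\leq C\big(\sqrt{N\delta}+\delta\big).
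\]
Thus $N\leq C\delta$, and Lemma \ref{lem:harnack} gives $|h|\leq C\delta$ on $E=\{|z|\leq1/4\}$. We conclude from Lemma \ref{lem:HB} that $\varphi$ is not uniquely extremal.
\end{proof}

For $F(t)=t^2(\log\log(t+e))^2$, the differential in Theorem \ref{thm:surfacesharp} is recurrent by Theorem \ref{thm:surface}(ii). So the hypothesis $\lambda_0(X)>0$ cannot be omitted from Theorem \ref{thm:rec}.

\section{Doubling differentials}
In this section we show that Theorem \ref{thm:rec} has a converse for differentials on the disc that do not oscillate too wildly.

\begin{definition}
A holomorphic quadratic differential $\varphi\not\equiv0$ on $\D$ is \emph{doubling} if there is a constant $C$ such that $\sup_{B(p,2)}w\leq C\sup_{B(p,1)}w$ for all $p\in\D$.
\end{definition}

For instance, $\varphi$ is doubling if it has no zeros and $\log\varphi$ is a Bloch function. Iterating the definition gives $\sup_{B(p,R)}w\leq C_R\sup_{B(p,1)}w$ for each $R\geq1$.

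\begin{theorem}\label{thm:doubling}
A doubling differential on $\D$ is uniquely extremal if and only if it is recurrent.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:rec} we only need to prove that recurrence is necessary. Let $\{z_i\}_{i\geq0}$ be a maximal $1$-separated subset of $\D$. Let $W_i$ be the maximum of $w^2$ on the closure of $B(z_i,1)$, and let $p_i$ be a point where it is attained. For $\psi=h\varphi\in Q(\D)$ put $u_i=|h(p_i)|^{1/2}$. We claim that there is a constant $C$, independent of $i$, $j$ and $\psi$, such that
\begin{equation}\label{eq:net}
W_i|u_i-u_j|^2\leq C\int_{B(z_i,6)}(|h|-\re h)\,d\sigma\quad\mbox{whenever }d(z_i,z_j)\leq4 .
\end{equation}

Suppose not, and take a sequence of triples $(i,j,\psi)$ along which the best constant tends to infinity. For each of them, move $z_i$ to $0$ by an automorphism of $\D$, and divide $\varphi$ and $\psi$ by $W_i$. By the doubling property we may assume that the resulting copies of $\varphi$ converge locally uniformly to some $\varphi_\infty$, and that the images of $p_i$ and $p_j$ converge to points $p$ and $p'$. As $W_j\asymp W_i$, neither $p$ nor $p'$ is a zero of $\varphi_\infty$. Choose a connected open set $U$ containing $p$ and $p'$, whose closure lies in $B(0,6)$ and contains no zero of $\varphi_\infty$. Far enough along the sequence, $h$ is holomorphic on $U$ and the normalized $|\varphi|$ is uniformly bounded below there. Lemma \ref{lem:harnack}, with $K$ a compact neighbourhood of $\{p,p'\}$ in $U$, then gives \eqref{eq:net} with a fixed constant. This contradiction proves the claim.

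Let $(\theta_i)_i$ be a uniformly Lipschitz partition of unity with $\theta_i$ supported in $B(z_i,2)$, and put $\chi_\psi=\sum_iu_i\theta_i$. On $B(z_i,1)$ we have $|\nabla\chi_\psi|\leq C\sum_j|u_i-u_j|$, where the sum is over the boundedly many $j$ with $d(z_i,z_j)\leq4$. Moreover, $\sigma(B(z_i,2))\leq CW_i$, and $W_iu_i^2\leq C\int_{B(p_i,1)}|\psi|$ by the mean value property. Together with \eqref{eq:net} this gives
\begin{equation}\label{eq:chi}
\int_\D|\nabla\chi_\psi|^2\,d\sigma\leq C\delta(\psi)\quad\mbox{and}\quad\int_\D\chi_\psi^2\,d\sigma<\infty .
\end{equation}

Now suppose that $\varphi$ is uniquely extremal, and let $E$ be a closed disc about $p_0$ containing no zero of $\varphi$. By Lemma \ref{lem:HB} there exist $\psi_n\in Q(\D)$ with $\int_E|\psi_n|=\sigma(E)$ and $\delta(\psi_n)\to0$. By Lemma \ref{lem:harnack} the oscillation of $|\psi_n/\varphi|^{1/2}$ on $E$ tends to $0$, so the corresponding numbers $u_0$ tend to $1$. By \eqref{eq:net} the same holds for every $u_i$, and hence $\chi_{\psi_n}\to1$ locally uniformly. Put
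\[
\chi_n=\min\{1,\chi_{\psi_n}\}\cdot\min\{1,(2-d(0,\cdot)/R_n)_+\},
\]
where $R_n\geq n$ is so large that $R_n^{-2}\int_\D\chi_{\psi_n}^2d\sigma\leq1/n$. These test functions tend to $1$ locally uniformly, and $\int_\D|\nabla\chi_n|^2d\sigma\to0$ by \eqref{eq:chi}.
\end{proof}

Recurrence is preserved when $\sigma$ is made smaller. So, although the Beltrami coefficient $\mu_\varphi$ involves only the argument of $\varphi$, we obtain a comparison principle for the modulus.

\begin{corollary}
If $\varphi$ is doubling and uniquely extremal on $\D$, then every holomorphic $\tilde\varphi\not\equiv0$ with $|\tilde\varphi|\leq C|\varphi|$ is uniquely extremal.
\end{corollary}

We do not know how far the doubling hypothesis in Theorem \ref{thm:doubling} can be relaxed. Another question left open is the optimal growth condition on a given surface with $\lambda_0(X)=0$, for which Theorem \ref{thm:surface}(i) need not be sharp.

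\begin{thebibliography}{99}

\bibitem{Ah} L.V. Ahlfors, Some remarks on Teichm\"uller's space of Riemann surfaces. \emph{Ann. of Math.} \textbf{74}, (1961), 171--191.

\bibitem{BLMM} V. Bo\v{z}in, N. Lakic, V. Markovi\'c, and M. Mateljevi\'c, Unique extremality. \emph{J. Anal. Math.} \textbf{75}, (1998), 299--338.

\bibitem{EKK} C.J. Earle, I. Kra, and S.L. Krushkal, Holomorphic motions and Teichm\"uller spaces. \emph{Trans. Amer. Math. Soc.} \textbf{343}, (1994), 927--948.

\bibitem{GL} F.P. Gardiner and N. Lakic, \emph{Quasiconformal Teichm\"uller theory}. Mathematical Surveys and Monographs \textbf{76}, Amer. Math. Soc., Providence, RI, 2000.

\bibitem{Gr} A. Grigor'yan, Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds. \emph{Bull. Amer. Math. Soc.} \textbf{36}, (1999), 135--249.

\bibitem{HR} W.K. Hayman and E. Reich, On Teichm\"uller mappings of the disk. \emph{Complex Variables Theory Appl.} \textbf{1}, (1982), 1--12.

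\bibitem{Hu} X. Huang, On the extremality for Teichm\"uller mappings. \emph{J. Math. Kyoto Univ.} \textbf{35}, (1995), 115--132.

\bibitem{LW} W. Lai and Z. Wu, On extremality and unique extremality of Teichm\"uller mappings. \emph{Chinese Ann. Math. Ser. B} \textbf{16}, (1995), 399--406.

\bibitem{Li} Z. Li, Nonuniqueness of geodesics in infinite dimensional Teichm\"uller spaces. \emph{Complex Variables Theory Appl.} \textbf{16}, (1991), 261--272.

\bibitem{LM} Q. Luo and V. Markovi\'c, Unique extremality of affine maps on plane domains. \texttt{arXiv:2503.14921}, 2025.

\bibitem{Ma} V. Markovi\'c, Extremal problems for quasiconformal maps of punctured plane domains. \emph{Trans. Amer. Math. Soc.} \textbf{354}, (2002), 1631--1650.

\bibitem{Mz} V.G. Maz'ya, \emph{Sobolev spaces}. Springer-Verlag, Berlin, 1985.

\bibitem{Re} E. Reich, On criteria for unique extremality of Teichm\"uller mappings. \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} \textbf{6}, (1981), 289--301.

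\bibitem{RS} E. Reich and K. Strebel, On the extremality of certain Teichm\"uller mappings. \emph{Comment. Math. Helv.} \textbf{45}, (1970), 353--362.

\bibitem{Se} G.C. Sethares, The extremal property of certain Teichm\"uller mappings. \emph{Comment. Math. Helv.} \textbf{43}, (1968), 98--119.

\bibitem{St1} K. Strebel, Zur Frage der Eindeutigkeit extremaler quasikonformer Abbildungen des Einheitskreises. \emph{Comment. Math. Helv.} \textbf{36}, (1962), 306--323.

\bibitem{St2} K. Strebel, On quasiconformal mappings of open Riemann surfaces. \emph{Comment. Math. Helv.} \textbf{53}, (1978), 301--321.

\bibitem{Te} O. Teichm\"uller, Extremale quasikonforme Abbildungen und quadratische Differentiale. \emph{Abh. Preuss. Akad. Wiss. Math.-Nat. Kl.} \textbf{22}, (1939), 1--197.

\bibitem{Y1} G. Yao, Hamilton sequences and extremality for certain Teichm\"uller mappings. \emph{Ann. Acad. Sci. Fenn. Math.} \textbf{29}, (2004), 185--194.

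\bibitem{Y2} G. Yao, On criteria for extremality of Teichm\"uller mappings. \emph{Proc. Amer. Math. Soc.} \textbf{132}, (2004), 2647--2654.

\end{thebibliography}
\end{document}
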